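\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\RS}{\hat{\mathbb{C}}}
\newcommand{\PSL}{{\rm PSL}(2,\mathbb{C})}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\td}{\tilde}
\newcommand{\ol}{\overline}

\title[Schottky Decomposition along a Single Loop]{Schottky Decomposition of Complex Projective Structures along a Single Loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baba proved that every complex projective structure on a closed orientable surface of genus at least two can be cut into integral flat cylinders and pieces with embedded developing map and Schottky holonomy. We give a short proof, using a compactness argument and chains of nested round disks. It also shows that the cylinders can be omitted: one simple closed geodesic of the Thurston metric cuts the surface into pieces of the second kind.
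\end{abstract}

\maketitle

\section{Introduction}

A {\it (complex) projective structure} on a connected orientable surface $F$, with or without boundary, is given by a pair $C=(f,\rho)$. Here $\rho\colon \pi_1(F)\to\PSL$ is a homomorphism, the {\it holonomy}, and $f\colon\td F\to\RS$ is a $\rho$-equivariant $C^1$ immersion of the universal cover into the Riemann sphere, the {\it developing map}. Pairs that differ by an isotopy or a M\"obius transformation give the same structure. In general $f$ is far from injective, and $\rho$ is neither discrete nor faithful. Following \cite{Ba10}, we single out the well-behaved case.

\begin{definition}
A projective structure on a compact surface with non-empty boundary is {\bf admissible} if $f$ is an embedding and $\rho$ is an isomorphism onto a Schottky group. An essential simple loop on a projective surface is {\bf admissible} if its holonomy is loxodromic and $f$ embeds its lift to the universal cover.
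\end{definition}

Fix a closed orientable surface $S$ of genus at least two. Cutting $S$ along finitely many disjoint essential simple loops produces compact surfaces, which we call {\it pieces}. The Schottky decomposition theorem of Baba \cite{Ba10} states that every projective structure on $S$ can be cut so that each piece is either an admissible surface of negative Euler characteristic or an {\it integral flat cylinder}. The latter is the quotient, by a real translation, of a strip $\{0\le {\rm Im}\, w\le 2\pi n\}$ developed by $w\mapsto e^w$, where $n$ is a positive integer. We prove the theorem in a stronger form.\\

\noindent\textbf{Theorem \ref{main}.}
For every projective structure on $S$, there is an essential simple loop that cuts $S$ into one or two admissible pieces, each of negative Euler characteristic.\\

This is Baba's decomposition with an empty family of cylinders. Cutting further, we get:\\

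\noindent\textbf{Corollary \ref{pants}.}
Every projective structure on $S$ can be cut into admissible pairs of pants.\\

Gallo, Kapovich and Marden \cite{GKM} realized every non-elementary representation of $\pi_1(S)$ that lifts to ${\rm SL}(2,\mathbb C)$ as a holonomy, by joining admissible pairs of pants with cylinders. They asked whether all projective structures arise in this way and, in particular, whether each has an admissible loop, that is, a loop along which one can graft \cite[\S 12.1]{GKM}. Both questions were answered in \cite{Ba10}. We recover the second answer on the way to the first.\\

\noindent\textbf{Theorem \ref{loop}.}
Every projective structure on $S$ has an admissible loop.\\

The idea of cutting along loops that approximate the lamination $L$ in Thurston's coordinates is due to Baba \cite{Ba10}. His proof approximates each irrational component of $L$ separately and estimates the transverse measure of the leaves that meet a piece. It then applies a theorem of Epstein, Marden and Markovic \cite{EMM} on the injectivity of bending maps. The closed leaves of $L$ require the integral cylinders, and an extension of that theorem handles the collars left over. The proof below has none of these steps, and uses neither bending maps nor hyperbolic $3$-space.

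The closest later work is \cite{Ba15}, where Baba constructs traintracks whose branches develop into round cylinders, and deduces that loops close to $L$ are isotopic to admissible loops. Our nested disks are the same device as in \cite[Lemma 7.2]{Ba15}, itself a form of the classical ping-pong argument. We apply it to all geodesic segments in the complement of a loop, and this controls whole pieces. For Fuchsian holonomy, admissible loops that spiral across grafting cylinders appear in the work of Calsamiglia, Deroin and Francaviglia \cite{CDF}. To our knowledge, the decomposition without cylinders is new.\\

\noindent\textbf{An outline of the proofs:}
We work in the Thurston metric, which is non-positively curved. The universal cover is partitioned into convex {\it cores}, each of which develops isometrically into the hyperbolic plane on a round disk (\S\ref{prelim}). Take simple closed geodesics $l_i$ converging projectively to $L$. A limit of segments that avoid $l_i$ must lie in a core (\S\ref{approx}).

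To each unit tangent vector we attach a round disk in $\RS$. Along a segment in a core these disks are strictly nested. Strict nesting is an open condition, so for large $i$ it holds for all segments of roughly a fixed length in a piece. It is also transitive, so it holds for all longer segments. This gives the injectivity of $f$ on a lifted piece (\S\ref{inj}) and shows that the holonomy of the piece is purely loxodromic (\S\ref{lox}). Maskit's characterization of Schottky groups finishes the proof (\S\ref{dec}).

The choice of metric is what removes the cylinders. A closed leaf of $L$ corresponds to a flat cylinder, which $l_i$ crosses at a small angle. Such a crossing develops onto an arc of a logarithmic spiral, and this arc is embedded however tall the cylinder is.

\section{Notation}

\noindent $C=(f,\rho)$: a projective structure on $S$, fixed from now on.\\
$\td S$: the universal cover of $S$.\\
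$N_\epsilon(Y)$: the open $\epsilon$-neighborhood of $Y\subset\td S$.\\
$\ol B$: the closure of $B\subset\RS$.

Unless another metric is named, metric notions on $S$ and $\td S$ refer to the Thurston metric defined below. A {\it segment} is a unit-speed geodesic $s\colon[0,T]\to\td S$ with $T>0$, and a {\it line} is a complete geodesic in $\td S$. Hyperbolic elements of $\PSL$ count as loxodromic.

\section{Preliminaries}\label{prelim}

This section collects the standard results that we use.

\subsection{The Thurston Metric and Thurston's Coordinates}
(See \cite{KP}, \cite{KT}, and the expositions \cite[\S 4]{Du}, \cite{Ta}, \cite{Ba20}.)
A {\it round disk in $\td S$} is an open set that $f$ maps homeomorphically onto an open round disk in $\RS$. It inherits a Poincar\'e metric of curvature $-1$. The {\it Thurston metric} is the pointwise infimum of these metrics. It is invariant under $\pi_1(S)$, and so descends to $S$.

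\begin{theorem}[Thurston; Kulkarni and Pinkall]\label{TKP}\
\begin{itemize}
\item[(i)] The Thurston metric is a conformal metric of class $C^{1,1}$ and is non-positively curved, so that $\td S$ is a complete {\rm CAT(0)} space.

\item[(ii)] At each $x\in\td S$ the infimum is attained by a unique round disk $U_x$, and $D_x=f(U_x)$ depends continuously on $x$. The {\bf core} $\{y : U_y=U_x\}$ is closed and convex. The map $f$ takes it isometrically onto a complete geodesic, or a region bounded by complete geodesics, in the hyperbolic plane $D_x$.

\item[(iii)] The one-dimensional cores and the boundary lines of the two-dimensional cores form a geodesic lamination $\Lambda$ of $\td S$. Its complement is the union of the interiors of the two-dimensional cores.

\item[(iv)] There are a hyperbolic metric $\tau$ on $S$ and a measured geodesic lamination $L$ on $(S,\tau)$, with total lift $\td L$, such that each leaf $c$ of $\Lambda$ is at finite Hausdorff distance from a leaf $c^*$ of $\td L$. If two distinct leaves of $\Lambda$ give the same leaf of $\td L$, then they cover simple closed geodesics on $S$.
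\end{itemize}
\end{theorem}

The pair $(\tau,L)$ gives {\it Thurston's coordinates} of $C$, and $c^*$ is the image of $c$ under the collapsing map. When $L$ is a weighted multiloop, the Thurston metric is obtained from $\tau$ by inserting a flat cylinder along each loop. The general Thurston metric is a limit of these.

\subsection{Geodesics}\label{geod}
(See \cite[II.2, II.6, III.H.1]{BH}.)
Because the metric is $C^{1,1}$, a geodesic is determined by a tangent vector and depends continuously on it. Convergence of geodesics will mean $C^1$ convergence on compact intervals. Two distinct lines that meet do so once and transversally, and we say that they {\it cross}. Crossing persists under small perturbations.

We use three properties of CAT(0) spaces. Neighborhoods of convex sets are convex. Two distinct lines at finite Hausdorff distance bound a flat strip. A non-trivial element of $\pi_1(S)$ has an axis in each non-empty closed convex set that it preserves.

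The Thurston metric and $\tau$ are bilipschitz. By the Morse lemma, each line $a$ is therefore within a uniform Hausdorff distance of a unique $\tau$-geodesic $a^*$. Likewise, for a closed geodesic $l$ on $S$, we write $l^*$ for the homotopic $\tau$-geodesic. Distinct rays from one point of $\td S$ are not asymptotic, so if $a$ and $b$ cross, then $a^*$ and $b^*$ cross. Hence a closed geodesic homotopic to a simple loop is simple.

Let $l$ be a simple closed geodesic. A {\it lifted piece} of $l$ is the closure $\td Q$ of a component of the complement of all lifts of $l$. It lies on one side of each lift, and it is convex, being an intersection of half-planes. It is the universal cover of a piece $Q$ of $S$ cut along $l$, and we identify $\pi_1(Q)$ with its stabilizer in $\pi_1(S)$.

\subsection{Simple Loops and Measured Laminations}\label{seq}
(See \cite{PH}.)
Suppose that $L\neq0$. Simple loops are dense in the sphere $\PML(S)$ of projective measured laminations. So we can fix a sequence $(l_i)$ of pairwise non-homotopic simple closed geodesics with
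$$[l_i]\to[L]\quad\text{in }\PML(S).$$
Since the rescaled transverse measures converge to that of $L$, every leaf of $\td L$ is a limit of lifts of the $l_i^*$. If $L=0$, then $\Lambda$ is empty, and $(l_i)$ may be any sequence of simple closed geodesics.

We also recall the collar lemma \cite[Theorem 4.1.1]{Bu}: a simple closed $\tau$-geodesic has a neighborhood that misses every simple closed $\tau$-geodesic disjoint from it.

\subsection{Schottky Groups}

\begin{theorem}[Maskit \cite{Ma}]\label{maskit}
Let $G$ be a finitely generated free subgroup of $\PSL$ whose non-trivial elements are loxodromic. If $G$ acts properly discontinuously on some non-empty open subset of $\RS$, then $G$ is a Schottky group.
\end{theorem}

\section{Approximating the Lamination by a Single Loop}\label{approx}

Each leaf of $\td L$ is a limit of lifts of the $l_i^*$. We first transfer this to the Thurston metric, where only the flat cylinders need an argument.

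\begin{lemma}\label{leaf}
Every leaf $c$ of $\Lambda$ is a limit of lifts of the $l_i$.
\end{lemma}

\begin{proof}
It is enough to find such lifts along a subsequence of any given subsequence, so we pass to subsequences freely. Choose lifts $a_i$ of $l_i$ with $a_i^*\to c^*$. By the Morse lemma, we may assume that $a_i$ converges to a line $a$ with $a^*=c^*$. If $a=c$, we are done.

Otherwise $a$ and $c$ bound a flat strip $E$. The curvature is $-1$ off $\Lambda$, so some leaf $c'$ meets the interior of $E$. Since $c'$ misses $c$, it runs parallel to $c$ in $E$. By Theorem \ref{TKP}(iv), $c$ covers a simple closed geodesic $p$. For large $i$, the loop $l_i^*$ is different from $p^*$ and enters its collar, so it crosses $p^*$. Hence $l_i$ meets $p$.

As $p$ is compact, we can choose lifts $b_i$ of $l_i$ that converge to a line $b$ meeting $c$. If $b\ne c$, then $b$ enters $E$ at a positive angle, so it traverses $E$ and crosses $a$. Then $b_i$ crosses $a_i$ for large $i$, which is impossible because $l_i$ is simple. Thus $b=c$.
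\end{proof}

\begin{proposition}\label{limit}
Let $\td Q_i$ be a lifted piece of $l_i$, and let $s_i$ be a segment in $N_{1/i}(\td Q_i)$, for infinitely many $i$. If $s_i$ converges to a segment $s$, then $s$ lies in a core.
\end{proposition}

\begin{proof}
Suppose that a leaf $c$ of $\Lambda$ meets the interior of $s$ transversally. By Lemma \ref{leaf}, there are lifts $c_i$ of $l_i$ converging to $c$. For large $i$, the endpoints of $s_i$ lie on opposite sides of $c_i$, at distances from $c_i$ bounded away from zero. But $\td Q_i$ lies on one side of $c_i$, and both endpoints are within $1/i$ of $\td Q_i$. This is a contradiction.

So either $s$ is tangent to a leaf and lies in it, or the interior of $s$ misses $\Lambda$ and lies in a two-dimensional core. Since cores are closed, $s$ lies in a core in both cases.
\end{proof}

\section{Injectivity of Developing Maps}\label{inj}

Let $v$ be a unit tangent vector at $x\in\td S$. Exactly one round circle through $f(x)$ is orthogonal to both $df(v)$ and $\partial D_x$. Let $B(v)$ be the open round disk, bounded by this circle, into which $df(v)$ points. By Theorem \ref{TKP}(ii), $B(v)$ depends continuously on $v$. By construction,
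$$f(x)\in\partial B(v),\qquad B(\gamma v)=\rho(\gamma)B(v)\quad\text{for all }\gamma\in\pi_1(S).$$

\begin{definition}
A segment $s\colon[0,T]\to\td S$ is {\bf nested} if
$$\ol{B(s'(T))}\subset B(s'(0)).$$
\end{definition}

\begin{lemma}\label{nested}\
\begin{itemize}
\item[(i)] Being nested is an open, $\pi_1(S)$-invariant condition on segments.
\item[(ii)] A segment that can be subdivided into nested segments is nested.
\item[(iii)] The endpoints of a nested segment have different images under $f$.
\item[(iv)] Every segment in a core is nested.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the continuity and equivariance of $B$, and (ii) from the transitivity of inclusion. For (iii), the point $f(s(T))$ lies in the open disk $B(s'(0))$, whereas $f(s(0))$ lies on its boundary.

For (iv), the disk $D=D_{s(t)}$ is independent of $t$, and $f\circ s$ is a unit-speed hyperbolic geodesic in $D$. After a M\"obius transformation, $D=\{{\rm Re}\,z>0\}$ and $f(s(t))=e^{-t}$. Then $B(s'(t))=\{|z|<e^{-t}\}$.
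\end{proof}

Since $f$ is an equivariant local homeomorphism and $S$ is compact, we can fix $r>0$ such that $f$ is injective on every ball of radius $r$ in $\td S$.

\begin{proposition}\label{key}
For all sufficiently large $i$ and every lifted piece $\td Q$ of $l_i$:
\begin{itemize}
\item[(i)] every segment in $N_{1/i}(\td Q)$ of length at least $r$ is nested;
\item[(ii)] $f$ maps $N_{1/i}(\td Q)$ homeomorphically onto an open subset of $\RS$.
\end{itemize}
\end{proposition}

\begin{proof}
A segment of length at least $r$ can be subdivided into segments with lengths in $[r,2r]$. By Lemma \ref{nested}(ii), it suffices to prove (i) for these. Suppose that, for infinitely many $i$, there are a lifted piece $\td Q_i$ of $l_i$ and a non-nested segment $s_i\subset N_{1/i}(\td Q_i)$ with length in $[r,2r]$. After applying deck transformations and passing to a subsequence, $s_i$ converges to a segment $s$. By Proposition \ref{limit}, $s$ lies in a core, so it is nested by Lemma \ref{nested}(iv). By Lemma \ref{nested}(i), $s_i$ is nested for large $i$. This contradiction proves (i).

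Let $x$ and $y$ be distinct points of $N_{1/i}(\td Q)$. This set is convex, so it contains the segment from $x$ to $y$. If the segment is shorter than $r$, then $f(x)\ne f(y)$ by the choice of $r$. If not, then $f(x)\ne f(y)$ by (i) and Lemma \ref{nested}(iii). An injective local homeomorphism is an open embedding, so (ii) follows.
\end{proof}

\section{Loxodromic Holonomy and Admissible Loops}\label{lox}

From now on, $l=l_i$ for an index $i$ so large that Proposition \ref{key} holds.

\begin{proposition}\label{loxo}
If $\td Q$ is a lifted piece of $l$, then $\rho(\gamma)$ is loxodromic for every non-trivial $\gamma\in\pi_1(Q)$.
\end{proposition}

\begin{proof}
The closed convex set $\td Q$ contains an axis of $\gamma$. Let $v$ be a unit vector tangent to this axis, in the direction of translation. For large $k$, the segment of the axis from $v$ to $\gamma^kv$ has length at least $r$, and so it is nested. That is,
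$$\rho(\gamma)^k\,\ol{B(v)}\subset B(v).$$
A M\"obius transformation that maps a closed disk into its interior has an attracting fixed point. Hence $\rho(\gamma)^k$ is loxodromic, and so is $\rho(\gamma)$.
\end{proof}

\begin{theorem}\label{loop}
Every projective structure on $S$ has an admissible loop.
\end{theorem}

\begin{proof}
A lift of $l$ lies in the boundary of a lifted piece $\td Q$, and its stabilizer lies in $\pi_1(Q)$. So $l$ is admissible by Propositions \ref{key}(ii) and \ref{loxo}.
\end{proof}

\section{Admissible Decomposition}\label{dec}

\begin{theorem}[Admissible Decomposition]\label{main}
For every projective structure on $S$, there is an essential simple loop that cuts $S$ into one or two admissible pieces, each of negative Euler characteristic.
\end{theorem}

\begin{proof}
Let $Q$ be a piece of $S$ cut along $l$, and let $\td Q$ be a corresponding lifted piece. Since $l$ is essential and $S$ has genus at least two, $Q$ has negative Euler characteristic. By Proposition \ref{key}(ii), $f$ embeds $\td Q$.

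The group $\pi_1(Q)$ is finitely generated and free. By Proposition \ref{loxo}, $\rho$ maps it isomorphically onto a group $G$ whose non-trivial elements are loxodromic. The embedding $f$ conjugates the action of $\pi_1(Q)$ on $N_{1/i}(\td Q)$ to the action of $G$ on an open subset of $\RS$. The latter action is therefore properly discontinuous, and $G$ is a Schottky group by Theorem \ref{maskit}.
\end{proof}

\noindent{\it Remark:} The sequence in \S\ref{seq} was arbitrary. So, when $L\neq0$, every simple closed geodesic whose class in $\PML(S)$ is sufficiently close to $[L]$, and different from $[L]$, cuts $S$ into admissible pieces.

\begin{corollary}\label{pants}
Every projective structure on $S$ can be cut into admissible pairs of pants.
\end{corollary}

\begin{proof}
Cut each piece $Q$ of Theorem \ref{main} into pairs of pants along smooth essential loops. The universal cover of such a pair of pants $P$ is a subset of $\td Q$, so $f$ embeds it. Moreover, $\rho$ maps $\pi_1(P)$ isomorphically onto a subgroup of the Schottky group $\rho(\pi_1(Q))$. This subgroup satisfies the hypotheses of Theorem \ref{maskit}, so it is a Schottky group.
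\end{proof}

\end{document}
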